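\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\NW}{\mathsf{NW}}
\newcommand{\prop}{\mathsf{Prop}}
\newcommand{\rrs}{\mathsf{RRS}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\private}{\mathsf{PrivateGoods}}
\newcommand{\public}{\mathsf{PublicGoods}}
\newcommand{\decision}{\mathsf{PublicDecisions}}
\newcommand{\matroid}{\mathsf{MatroidGoods}}

\title{Indivisible Public Goods:\\ Tight Fairness Bounds and Polynomial-Time Algorithms}
\author{Claude}
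\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents with additive valuations who must jointly choose $k$ indivisible public goods. For $k\ge n$, Garg, Kulkarni and Murhekar proved that a maximum Nash welfare (MNW) allocation is Pareto-optimal (PO), proportional up to one good (Prop1), and gives each agent $1/n$ of her round-robin share (RRS) and $1/(2n-1)$ of her proportional share. They also gave an $O(n)$-approximation algorithm for MNW.

We first find the exact worst-case guarantee of MNW for both shares. It is the root $\alpha_n\sim(\ln n)/n$ of $\alpha(1+\alpha)^{n-1}=1$. We then show that a Prop1 and PO allocation can be computed in polynomial time under every matroid constraint, which covers both public goods and public decision making. For public goods with $k\ge n$, we compute a Prop1 and PO allocation that also approximates MNW within $\min\{1.38,\exp((n+2)^2/(8k(k-n)))\}$. The constant $8$ is best possible unless $\mathsf P=\NP$. Finally, computing an RRS and PO allocation is $\NP$-hard, although RRS can be obtained together with a constant-factor approximation to MNW.
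\end{abstract}

\section{Introduction}
A public good benefits all agents at once. In the $\public$ model of Garg, Kulkarni and Murhekar~\cite{GKM}, a group of $n$ agents chooses $k$ out of $m$ indivisible public goods. The model is aimed at the range $k\ge n$, as when a few research groups share a budget for many journal subscriptions. In this range each individual can ask for a fair share. Two neighbouring models are $\private$, where goods are divided among the agents, and $\decision$~\cite{CFS}, where one alternative is chosen for each of several issues.

Letting the agents pick in turns is fair, and maximizing total utility is efficient. Neither rule achieves both goals.

\begin{example}
Let $k=n$. Each agent has a personal good worth $1$ to her alone, and there are $n$ further goods worth $0.9$ to everyone. Picking in turns gives everyone utility $1$, although $0.9n$ is possible. If one agent's value for her personal good is raised to $n$, and she has $n$ copies of it, then maximizing total utility leaves all other agents with nothing.
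\end{example}

\paragraph{Fairness of maximum Nash welfare.}
A maximum Nash welfare (MNW) allocation maximizes the geometric mean of the utilities. By~\cite{GKM}, it is Pareto-optimal (PO) and proportional up to one good (Prop1). For $k\ge n$ it also gives each agent $1/n$ of her round-robin share (RRS) and $1/(2n-1)$ of her proportional share (Prop).

\begin{question}
What fraction of these shares does an MNW allocation really guarantee?
\end{question}

For every $n\ge2$ and for both shares, the answer is the positive root $\alpha_n$ of
\[
\boxed{\alpha(1+\alpha)^{n-1}=1}
\]
(Theorem~\ref{thm:fair}). We have $\alpha_2\approx0.618$, $\alpha_3\approx0.466$ and $\alpha_n=(1+o(1))(\ln n)/n$. The worst case occurs at $k=n$, and both guarantees exceed $1/2$ once $k\ge2n-1$.

\paragraph{Computing fair and efficient allocations.}
Prop1+PO and RRS+PO allocations exist in both public models, but the proofs use the MNW and leximin rules, which are $\NP$-hard to compute~\cite{CFS,GKM}. The next question was posed in~\cite{GKM}.

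\begin{question}
Can a Prop1+PO or an RRS+PO allocation be computed in polynomial time?
\end{question}

For Prop1+PO the answer is yes, even when the feasible allocations are the bases of an arbitrary matroid (Theorem~\ref{thm:matroid}). This covers all three models. To our knowledge, such an algorithm was previously known in only one of them, $\private$~\cite{BK}. For RRS+PO the problem is $\NP$-hard in $\public$ (Theorem~\ref{thm:rrshard}).

\paragraph{Approximating maximum Nash welfare.}
For $k<n$, no finite approximation factor is possible unless $\mathsf P=\NP$~\cite{GKM}. For $k\ge n$, the best factor we are aware of is the $O(n)$ of~\cite{GKM}, where a constant factor was left open even for binary valuations.

\begin{question}
How well can MNW be approximated when $k\ge n$?
\end{question}

We compute an allocation that is Prop1, PO, and within a factor
\[
\boxed{\min\Big\{1.38,\ \exp\Big(\frac{(n+2)^2}{8k(k-n)}\Big)\Big\}}
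\]
of the optimum (Theorem~\ref{thm:main}). As $n$ and $k/n$ grow, this factor is $1+(\frac18+o(1))(n/k)^2$. We prove a matching hardness result, including the constant $\frac18$ (Theorem~\ref{thm:hard}). The algorithm of~\cite{GKM} guarantees RRS instead of PO, and we obtain that guarantee with factor $5.52$ (Theorem~\ref{thm:rrs}). Their algorithm also applies to subadditive valuations, whereas all our results concern additive ones. Table~\ref{tab} compares the results.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Problem & Garg \textit{et al.}~\cite{GKM} & This paper\\\hline\hline
RRS guarantee of MNW & $1/n$ & $\alpha_n$, tight (Theorem~\ref{thm:fair})\\\hline
Prop guarantee of MNW & $1/(2n-1)$ & $\alpha_n$, tight (Theorem~\ref{thm:fair})\\\hline
Computing Prop1+PO & open & polynomial time (Theorem~\ref{thm:matroid})\\\hline
Computing RRS+PO & open & $\NP$-hard (Theorem~\ref{thm:rrshard})\\\hline
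Approximating MNW & $O(n)$ & $1.38$, with Prop1+PO (Theorem~\ref{thm:main})\\\hline
\quad as $n,k/n\to\infty$ & $O(n)$ & $1+(\frac18+o(1))\frac{n^2}{k^2}$, tight (Theorems~\ref{thm:hard}, \ref{thm:main})\\\hline
\quad together with RRS & $O(n)$ & $5.52$ (Theorem~\ref{thm:rrs})\\\hline
\end{tabular}
\caption{Results for $\public$ with additive valuations and $k\ge n$.}
\label{tab}
\end{table}

\subsection{Other related work}
\noindent\textbf{Maximum Nash welfare.} For private goods, Cole and Gkatzelis~\cite{CG} gave the first constant-factor approximation. The later factor $e^{1/e}$~\cite{BKV} was recently improved by Viswanathan~\cite{Vis}. McGlaughlin and Garg~\cite{MG} obtain Prop1, PO and a $2$-approximation simultaneously, which is the private-goods counterpart of Theorem~\ref{thm:main}. In public settings, constant factors are known for different objectives, such as proportional approval voting~\cite{DMMS} and Nash welfare with coverage utilities increased by one~\cite{BKNS}.

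\smallskip\noindent\textbf{Public decisions and the core.} For $\decision$, Conitzer, Freeman and Shah~\cite{CFS} showed that MNW is Prop1, PO and $1/n$-RRS, that the last bound is tight up to $O(\log n)$, and that computing RRS+PO is $\NP$-hard. The matroid model is due to Fain, Munagala and Shah~\cite{FMS}. They compute an additive approximation to the core, which protects groups but implies neither Prop1 nor exact PO.

\smallskip\noindent\textbf{Committee selection.} For the group notion of justified representation, the picture is different. Achieving it together with PO is $\NP$-hard~\cite{Dong}, and it is incompatible with fractional PO~\cite{JLT}.

\smallskip\noindent\textbf{Markets and rounding.} Like Barman and Krishnamurthy~\cite{BK}, we round a fractional equilibrium while keeping its certificate of efficiency. For matroids we cap the revenue of each good. This idea and the form of our convex program come from spending-restricted equilibria for private goods~\cite{CG,CDG}; see also~\cite{KP} for Lindahl equilibria with funding caps. What we add is a rule for choosing the cap so that the rounding loss is exactly what Prop1 allows. The rounding follows the iterative method of Beck and Fiala~\cite{BF} and its matroid version~\cite{KLS}. Our use of it for Nash welfare is close in spirit to the marginal-preserving rounding of Bansal~\cite{Ban}.

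\section{Notation and Preliminaries}
\paragraph{Problem setting.} A $\public$ instance has agents $[n]=\{1,\dots,n\}$, goods $\G=[m]$, an integer $k\le m$, and integer values $0\le v_{ij}\le V$ written in binary. Every agent values some good positively. We write $v_i(S)=\sum_{j\in S}v_{ij}$ for a set $S$ and $v_i(z)=\sum_jz_jv_{ij}$ for a vector $z$, and we identify sets with their indicator vectors. The same convention applies to other quantities indexed by goods. Since adding goods harms nobody, an \emph{allocation} is a set $\x$ of exactly $k$ goods. Some of our constructions use rational values, which can be scaled to integers.

\paragraph{Nash welfare.} Let $\NW(\x)=(\prod_iv_i(\x))^{1/n}$. For $\rho\ge1$, an allocation $\x$ is a \emph{$\rho$-approximation} to MNW if $\rho\cdot\NW(\x)\ge\NW(\y)$ for every allocation $\y$.

\paragraph{Fairness notions.} The two shares of agent $i$ are
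\[
\prop_i=\frac1n\max_{\y\text{ an allocation}}v_i(\y),\qquad \rrs_i=\max_{|S|\le\lfloor k/n\rfloor}v_i(S).
\]
An allocation $\x$ is \emph{$\alpha$-Prop} if $v_i(\x)\ge\alpha\prop_i$ for all $i$. We define $\alpha$-RRS in the same way, and omit $\alpha$ when it is $1$. An allocation $\x$ is \emph{Prop1} if for each $i$ there is an allocation $\x'$ with $|\x'\setminus\x|\le1$ and $v_i(\x')\ge\prop_i$. In $\public$, if agent $i$ values every good outside $\x$ at most $w$, then
\begin{equation}\label{eq:top}
n\prop_i\le\sum_{j\in\x}\max\{w,v_{ij}\}.
\end{equation}

\paragraph{Related models.} In the $\matroid$ model, the allocations are the bases of a loopless matroid of rank $k$ on $\G$, given by an independence oracle. The definitions of $\prop_i$ and Prop1 are unchanged. Uniform matroids give $\public$. Partition matroids with one part per issue give $\decision$, and hence $\private$, and Prop1 then means proportionality up to one issue. Let $P$ be the convex hull of the allocations. We use the following standard facts~\cite{Sch03,GLS}.
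\begin{itemize}
\item[(M1)] A base $B$ has maximum weight under $c\in\mathbb R^\G$ if and only if $c_j\ge c_{j'}$ whenever $B-j+j'$ is a base. So if $c_j\ge c_{j'}$ always implies $c'_j\ge c'_{j'}$, then every maximum-weight base for $c$ is one for $c'$.
\item[(M2)] For bases $B,B'$ there is a bijection $\pi:B\to B'$ such that $B-j+\pi(j)$ is a base for every $j\in B$ (Brualdi's theorem).
\item[(M3)] The vertices of each face of $P$ are the bases of a matroid. An optimal vertex of a linear program over $P$ with additional explicit rational constraints can be found in polynomial time.
\end{itemize}

\paragraph{Pareto-optimality.} An allocation is PO if no allocation is at least as good for every agent and better for one. For multipliers $\beta\in\mathbb R^n_{>0}$, put
\[
b_{ij}=\beta_iv_{ij},\qquad c_j=\sum_ib_{ij}.
\]
We call $c_j$ the \emph{weight} of good $j$. Let $Q=Q(\beta)$ be the face of $P$ on which $c(z)$ is maximum. Every allocation in $Q$ is PO, and is not even dominated by a point of $P$. For $z\in Q$, let
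\[
F(z)=\{j:0<z_j<1\},\qquad Q_z=\{z'\in Q:z'_j=z_j\text{ for all }j\notin F(z)\}.
\]
The set $Q_z$ is again a face of $P$.

\paragraph{Two inequalities.} Weierstrass' inequality states that $\prod_j(1-a_j)\ge1-\sum_ja_j$ for $a_j\in[0,1]$. Also, $s-\ln(1+s)=\int_0^s\frac{t}{1+t}\,dt$ gives, for $s>-1$,
\begin{equation}\label{eq:log}
\frac{s^2}{2\max\{1,1+s\}}\le s-\ln(1+s)\le\frac{s^2}{2\min\{1,1+s\}}.
\end{equation}

\section{Properties of MNW}
As in~\cite{CFS,GKM}, we compare an MNW allocation with nearby allocations. Single swaps turn out to determine the exact guarantee.

\begin{theorem}\label{thm:fair}
In $\public$ with $k\ge n\ge2$, every MNW allocation is $\alpha_n$-RRS and $\alpha_n$-Prop. For each $n$, neither factor can be increased. Moreover, every MNW allocation is $\frac{k-n+1}{k}$-Prop, and it is $\frac{n}{2n-1}$-RRS if $k\ge2n-1$.
\end{theorem}
\begin{proof}
Let $w_n=1/\alpha_n$. This is the unique zero of the increasing function $\varphi(s)=n\ln s-(n-1)\ln(1+s)$ on $s>0$.

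Let $\x$ be an MNW allocation. All utilities are positive because $k\ge n$, so we scale them to have $v_h(\x)=1$ for all $h$. Fix an agent $i$. Let $w$ be her largest value for a good outside $\x$, or $0$ if there is none. For $j\in\x$ put $\delta_j=\max\{0,w-v_{ij}\}$. Swapping $j$ for her best outside good does not increase the Nash welfare, so
\begin{equation}\label{eq:swap}
(1+\delta_j)\prod_{h\ne i}(1-v_{hj})\le1\qquad(j\in\x).
\end{equation}
By Weierstrass' inequality, $\sum_{h\ne i}v_{hj}\ge\delta_j/(1+\delta_j)\ge\delta_j/(1+w)$. Summing over $j\in\x$ gives
\begin{equation}\label{eq:sum}
kw\le\sum_{j\in\x}\max\{w,v_{ij}\}=1+\sum_{j\in\x}\delta_j\le n+(n-1)w.
\end{equation}
Thus $w\le n/(k-n+1)$, and \eqref{eq:top} yields $\prop_i\le1+\frac{n-1}{n}w\le\frac{k}{k-n+1}$. Note that $w\le1$ whenever $k\ge2n-1$.

\smallskip\noindent\emph{Case 1: $w\le1$.} We have $\prop_i\le2-1/n$, and we prove the same bound for $\rrs_i$. Let $d=\lfloor k/n\rfloor$. Suppose $i$ values exactly $s$ goods above $w$. They lie in $\x$, so their total value $\sigma$ is at most $1$. If $s\ge d$, then $\rrs_i\le1$. If $s=0$, then $\rrs_i\le kw/n\le2-1/n$ by \eqref{eq:sum}. Otherwise \eqref{eq:sum} gives $(k-s-n+1)w\le n-\sigma$. Here $k-s-n+1\ge n(d-s)$, because $k\ge nd$ and $(n-1)(s-1)\ge0$. Hence
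\[
\rrs_i\le\sigma+(d-s)w\le\sigma+1-\sigma/n\le2-1/n.
\]
Finally $2-1/n<w_n$, since $\varphi(3/2)<0$ for $n=2$ and $\varphi(2)<0$ for $n\ge3$.

\smallskip\noindent\emph{Case 2: $w>1$.} Every good is now worth at most $w$ to $i$, so both of her shares are at most $kw/n$. It suffices to show $\varphi(kw/n)\le0$.

Let $\theta=w/(1+w)>1/2$ and $t_{hj}=\max\{1-v_{hj},1-\theta\}$. Then
\begin{equation}\label{eq:trunc}
(1+\delta_j)\prod_{h\ne i}t_{hj}\le1\qquad(j\in\x).
\end{equation}
Indeed, either some $t_{hj}$ equals $1/(1+w)$, or this is \eqref{eq:swap}.

We claim that $\prod_{j\in\x}t_{hj}\ge\theta(1-\theta)$ for each $h$. If $v_{hj}\ge\theta$ for some $j\in\x$, that factor is $1-\theta$, and the others have product at least $\theta$ by Weierstrass' inequality. Otherwise, consider the concave function $\sum_j\ln(1-a_j)$ on $\{a\in[0,\theta]^k:\sum_ja_j=1\}$. It is minimized at a vertex, and every vertex is a permutation of $(\theta,1-\theta,0,\dots,0)$. This proves the claim.

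Weierstrass' inequality also gives $\prod_{j\in\x}(1+\delta_j)=\prod_{j\in\x}(1+w-v_{ij})\ge w(1+w)^{k-1}$. Multiplying \eqref{eq:trunc} over $j\in\x$, we obtain
\[
w(1+w)^{k-1}\Big(\frac{w}{(1+w)^2}\Big)^{n-1}\le1,
\quad\text{that is,}\quad \varphi(w)\le-(k-n)\ln(1+w).
\]
For $s\ge1$ we have $s\varphi'(s)\le(n+1)/2$. Also $k/n\le(1+1/n)^{k-n}$ and $(1+1/n)^{n+1}\le4$. Therefore
\[
\varphi(kw/n)\le\varphi(w)+\tfrac{n+1}{2}\ln(k/n)\le-(k-n)\ln2+(k-n)\ln2=0.
\]

\smallskip\noindent\emph{Tightness.} Take $k=n$ and rationals $1<w'<w<w_n$. A good $g_0$ is worth $1$ to everyone. Each agent $h<n$ has one personal good, worth $w$ to her alone. Agent $n$ has $n$ personal goods, each worth $w'$ to her alone. Let $\x$ consist of $g_0$ and the personal goods of agents $1,\dots,n-1$. Its product of utilities is $(1+w)^{n-1}$.

An allocation with $g_0$ and $t\ge1$ personal goods of agent $n$ has product $(1+tw')(1+w)^{n-1-t}$, which is smaller. An allocation without $g_0$ has product at most $w^{n-1}w'<w^n<(1+w)^{n-1}$. So $\x$ is the unique MNW allocation. It gives agent $n$ utility $1$, while $\prop_n=\rrs_n=w'$. Now let $w'\to w_n$.
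\end{proof}

\section{Complexity of MNW and RRS+PO}
We first give the lower bound that our approximation algorithm will match. A Label Cover instance consists of a bipartite graph with edge set $E$ and no isolated vertices, left labels $[p]$, right labels $[q]$, and a map $\pi_e:[p]\to[q]$ for each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ sends the label of $u$ to the label of $v$. For every $\delta>0$ there are constants $p,q$ for which it is $\NP$-hard to distinguish instances where all edges can be satisfied (yes-instances) from those where at most a $\delta$-fraction can (no-instances)~\cite{ALMSS,Raz}. As in reductions to Set Cover~\cite{Feige}, we index agents by subsets of labels.

\begin{theorem}\label{thm:hard}
For every $\eps\in(0,\frac18)$ and every sufficiently large integer $r$, it is $\NP$-hard to approximate MNW within $\exp((\frac18-\eps)/r^2)$ on $\public$ instances with $k=rn$ and $n\ge1/\eps$.
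\end{theorem}
\begin{proof}
Choose $0<\delta\le\eps$ so small that $\kappa:=(\frac14-\sqrt{3\delta})/(1+\delta)>\frac14-\eps$. Take a Label Cover instance with this $\delta$. By adding unused right labels, assume $q+2\le\delta2^q$. Let $W=\lceil2^{q/2}/\delta\rceil$.

We first build a linear system. It has a variable $x_{u,a}\in[0,1]$ for each vertex $u$ and each of its labels $a$, and a variable $y_{e,T}\in\{0,1\}$ for each $e\in E$ and $T\subseteq[q]$. Write $x_u(S)=\sum_{a\in S}x_{u,a}$. Each edge $e=(u,v)$ contributes $q+2$ \emph{consistency equations}
\[
x_u([p])=1,\qquad x_v([q])=1,\qquad x_u(\pi_e^{-1}(b))+x_v([q]\setminus\{b\})=1\quad(b\in[q]),
\]
each multiplied by $W$, and $2^q$ \emph{test equations}
\[
x_v(T)+y_{e,T}=1\qquad(T\subseteq[q]).
\]
Let $n$ be the number of equations, so $1/\eps\le n\le(1+\delta)2^q|E|$. Let $\tau_i\in\{1,W\}$ be the right side of equation $i$, and let $d_i$ be its left side minus $\tau_i$. All coefficients are non-negative integers. Their sum in equation $i$ lies between $\tau_i$ and the constant $C=W(p+q)$. In particular $|d_i|\le C$.

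\begin{claim}\label{clm}
In a yes-instance the system has a $0/1$ solution. In a no-instance every assignment has $\sum_id_i^2\ge\kappa n$.
\end{claim}

We prove the claim below. The $\public$ instance has one agent for each equation. Let $r>C$, and set $k=rn$, $U=r+C$ and $t=k-\sum_i\tau_i>0$. There are two kinds of goods.
\begin{itemize}
\item A variable with coefficients $(a_i)_{i\in[n]}$ and $\sigma=\sum_ia_i$ gives $\sigma$ identical \emph{light} goods, each worth $a_i/\sigma$ to agent $i$. Each light good has total value $1$ over all agents.
\item There are $t$ identical \emph{heavy} goods, each worth $(U-\tau_i)/t$ to agent $i$. Each has total value $\lambda=(nU-\sum_i\tau_i)/t$. Note that $\lambda-1=nC/t\ge\lambda C/U$.
\end{itemize}
An allocation assigns to each variable the fraction of its goods that are selected. Each $y_{e,T}$ has a single good, so it does receive a value in $\{0,1\}$.

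In a yes-instance, the $0/1$ solution corresponds to exactly $\sum_i\tau_i$ light goods. Together with all heavy goods, these form an allocation that gives every agent utility $U$.

In a no-instance, consider an allocation $\x$ with positive Nash welfare that omits $g\ge0$ heavy goods. It has $\sum_i\tau_i+g$ light goods, so $\sum_id_i=g$. Agent $i$ has utility $U+e_i$, where $e_i=d_i-g(U-\tau_i)/t\le C$. Thus
\[
\sum_ie_i=-g(\lambda-1)\le-\frac{g\lambda C}{U},\qquad \sum_ie_i^2\ge\sum_id_i^2-2Cg\lambda\ge\kappa n-2Cg\lambda.
\]
By \eqref{eq:log},
\[
n\ln\frac{\NW(\x)}{U}\le\sum_i\Big(\frac{e_i}{U}-\frac{e_i^2}{2U(U+C)}\Big)\le-\frac{\kappa n}{2(r+C)(r+2C)}.
\]
For large $r$ this is less than $-(\frac18-\eps)n/r^2$. So the stated approximation would distinguish the two cases.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm}]
In a yes-instance, let $x$ indicate a satisfying labeling and put $y_{e,T}=1-x_v(T)$.

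In a no-instance, fix an assignment. Label each vertex $u$ independently with probabilities proportional to $x_u$, or arbitrarily if $x_u=0$. Let $P_e$ be the probability that $e$ is satisfied. The average of $P_e$ over the edges is at most $\delta$. We show that the equations of each edge $e=(u,v)$ contribute at least $2^q(\frac14-\sqrt{P_e+2\delta})$ to $\sum_id_i^2$. The claim then follows by concavity of the square root.

If some consistency equation of $e$ fails by more than $\delta$ before multiplication by $W$, it alone contributes at least $2^q$. Otherwise $s_u=x_u([p])$ and $s_v=x_v([q])$ lie within $\delta$ of $1$, and $x_{v,b}\le x_u(\pi_e^{-1}(b))+2\delta$ for every $b$. Hence
\[
\sum_bx_{v,b}^2\le s_us_vP_e+2\delta s_v\le4P_e+4\delta.
\]
For a uniformly random $T\subseteq[q]$, it follows that
\[
\mathbb E\big(x_v(T)-\tfrac12\big)^2=\tfrac14\sum_bx_{v,b}^2+\tfrac14(s_v-1)^2\le P_e+2\delta.
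\]
The error of the test equation for $T$ is $(x_v(T)-\frac12)\pm\frac12$, so its square is at least $\frac14-|x_v(T)-\frac12|$. Averaging over $T$ and applying Cauchy--Schwarz gives the required contribution.
\end{proof}

\begin{corollary}\label{cor:apx}
There is a constant $\rho>1$ such that approximating MNW within $\rho$ is $\NP$-hard even when $k=n$.
\end{corollary}
\begin{proof}
Fix $\eps$ and $r$ in Theorem~\ref{thm:hard}. Add one new good and $k+1-n$ new agents who value only that good, and allow $k+1$ goods to be selected. Every allocation of positive Nash welfare contains the new good. So the gap is raised to the power $n/(k+1)\ge1/(r+1)$.
\end{proof}

Next we show that RRS and PO cannot be achieved together efficiently.

\begin{theorem}\label{thm:rrshard}
Computing an RRS and PO allocation in $\public$ is $\NP$-hard, even when $k=n$ and the values are polynomially bounded.
\end{theorem}
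\begin{proof}
We reduce from Vertex Cover. Take a graph with edge set $E$ and a bound $\ell$ that is at most the number of vertices and at most $|E|$. Create an agent for each edge and one further agent $0$, and let $k=n=|E|+1$. The \emph{shared} goods are the vertices and $n-\ell$ dummies. Put $a_{ij}=1$ if $i$ is an edge with endpoint $j$, or if $i=0$ and $j$ is a dummy, and put $a_{ij}=0$ otherwise. Let $\tau_0=n-\ell$, and let $\tau_i=1$ for each edge $i$.

Agent $i$ values a shared good $j$ at $n+a_{ij}$. She also has a personal good, worth $n^2+\tau_i-\frac12$ to her alone. This is her best good, so its value is $\rrs_i$. Hence the allocation $\x_0$ of all personal goods is RRS.

Any other RRS allocation $\x$ omits some agent's personal good. Since $n-1$ shared goods are worth at most $n^2-1$ to her, $\x$ consists of $n$ shared goods. A set $\x$ of $n$ shared goods is RRS exactly when $a_i(\x)\ge\tau_i$ for all $i$, that is, when it consists of all dummies and a vertex cover of size $\ell$. In that case every agent strictly prefers it to $\x_0$. So an RRS and PO allocation differs from $\x_0$ if and only if such a cover exists.
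\end{proof}

\section{Algorithms for Prop1+PO and MNW}\label{sec:alg}
Both of our main algorithms find multipliers $\beta$ and a fair point of $Q(\beta)$, and then round that point inside $Q(\beta)$. The output is therefore PO. The starting points are supplied by Lemmas~\ref{lem:capped} and~\ref{lem:frac}, which are proved in Appendix~\ref{app}.

\paragraph{Prop1 and PO under matroid constraints.}

\begin{theorem}\label{thm:matroid}
A Prop1 and PO allocation can be computed in polynomial time in $\matroid$. In particular, this holds in $\public$ for all $k$, and in $\decision$.
\end{theorem}

Call an agent \emph{demanding} if some allocation contains more than $n$ goods that she values positively. Any other agent has a single good worth at least $\prop_i$, so by (M2) every allocation is Prop1 for her. If no agent is demanding, or if $n=1$, we simply maximize total utility. Assume from now on that neither holds.

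Given $\beta$, let the \emph{payment} of agent $i$ for good $j$ be $p_{ij}=b_{ij}/\max\{1,c_j\}$. Good $j$ then collects $\sum_ip_{ij}=\min\{1,c_j\}$, so its revenue is capped at $1$. We will scale $\beta$ so that about $n$ selected goods exceed the cap. They are counted by the continuous non-decreasing function
\[
\omega(c)=\begin{cases}0&\text{if }c\le1,\\ \min\{1,\,n(1-1/c)\}&\text{if }c>1.\end{cases}
\]
Let $M$ and $\Omega$ be the maxima, over allocations $\x$, of $\sum_{j\in\x}\min\{1,c_j\}$ and $\sum_{j\in\x}\omega(c_j)$ respectively. By (M1), every allocation in $Q(\beta)$ attains both maxima.

\begin{lemma}\label{lem:capped}
Given a rational $\eps\in(0,\frac14]$, we can compute in polynomial time rational multipliers $\beta_i\ge1/(6kV)$ and a rational $z^0\in Q(\beta)$ such that $n-\eps\le\Omega\le n$ and $p_i(z^0)\ge M/n-\eps$ for every demanding agent $i$.
\end{lemma}

\begin{lemma}\label{lem:round}
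Given rational $\beta$ and $z^0\in Q(\beta)$, we can compute in polynomial time an allocation $\x\in Q(\beta)$ with $p_i(\x)\ge p_i(z^0)-(1-1/n)$ for all $i$.
\end{lemma}
\begin{proof}
Start with $z=z^0$ and the active set $A=[n]$. In each round, pick any $h\in A$ and replace $z$ by a vertex of
\[
\{z'\in Q_z:\ p_i(z')=p_i(z)\text{ for all }i\in A\setminus\{h\}\}
\]
that maximizes $p_h$. No active agent's payment decreases. Only $|A|-1$ equations were added to a face of $P$, so the smallest face $P'$ of $P$ containing the new $z$ has dimension at most $|A|-1$.

Let $F=F(z)$. We claim that $\sum_{j\in F}z_j\le|A|-1$. Take a vertex $B$ of $P'$. It agrees with $z$ outside $F$, so $|B\cap F|=\sum_{j\in F}z_j$. For each $j\in B\cap F$, some vertex of $P'$ omits $j$, because $z_j<1$. By (M3) and the exchange axiom, $B-j+j'$ is a vertex of $P'$ for some $j'\notin B$. The differences between these $|B\cap F|$ vertices and $B$ are linearly independent, as their coordinates in $B$ show. This proves the claim.

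Since $\sum_ip_{ij}\le1$, some $i\in A$ has $\sum_{j\in F}z_jp_{ij}\le1-1/|A|\le1-1/n$. Remove her from $A$. Integral coordinates never change again, so her payment later drops by at most $1-1/n$. In the last round $|A|=1$, and the claim shows that $z$ is integral. For the running time, note that we may choose the same $h$ for as long as she is active. Every equation then has right side $p_i(z^0)$, so all the linear programs have polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Apply Lemma~\ref{lem:capped} with $\eps=1/(7(n+1)kV)$, and then Lemma~\ref{lem:round}. The resulting allocation $\x$ is PO. Fix a demanding agent $i$. Then
\begin{equation}\label{eq:pay}
np_i(\x)\ge M-(n-1)-n\eps.
\end{equation}
Write $\omega_j=\omega(c_j)$. Every good satisfies
\begin{equation}\label{eq:omega}
\omega_jb_{ij}\le n(b_{ij}-p_{ij}),\qquad (1-\omega_j)c_j\le\min\{1,c_j\}-(1-\tfrac1n)\omega_j.
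\end{equation}
The first inequality follows from the definitions of $\omega$ and $p$. The second is immediate if $\omega_j\in\{0,1\}$. Otherwise $c_j>1$ and $(1-\omega_j/n)c_j=1$, so $(1-\omega_j)c_j=1-(1-\frac1n)\omega_jc_j$, and the inequality follows.

Let $\y$ be a best allocation for $i$, and let $\pi:\x\to\y$ be the bijection of (M2). Put $\delta=\max_{j\in\x}(b_{i\pi(j)}-b_{ij})\ge0$. Let $\x'$ be the allocation given by the maximizing swap, so that $b_i(\x')=b_i(\x)+\delta$. For each $j\in\x$ we have $b_{i\pi(j)}\le b_{ij}+\delta$. By (M1) we also have $b_{i\pi(j)}\le c_{\pi(j)}\le c_j$. Combining these two bounds with coefficients $\omega_j$ and $1-\omega_j$ gives
\begin{align*}
b_i(\y)&\le\sum_{j\in\x}\big(\omega_j(b_{ij}+\delta)+(1-\omega_j)c_j\big)\\
&\le nb_i(\x)-np_i(\x)+\Omega\delta+M-(1-\tfrac1n)\Omega&&\text{by \eqref{eq:omega}}\\
&\le nb_i(\x')+(n+1)\eps&&\text{by \eqref{eq:pay} and }n-\eps\le\Omega\le n.
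\end{align*}
Since $(n+1)\eps<\beta_i$, we get $v_i(\y)<nv_i(\x')+1$. The values are integers, so $v_i(\x')\ge v_i(\y)/n=\prop_i$.
\end{proof}

\paragraph{Prop1, PO and near-optimal Nash welfare.}
Under a cardinality constraint with $k\ge n$, we can control the Nash welfare as well.

\begin{theorem}\label{thm:main}
In $\public$ with $k\ge n$, a deterministic polynomial-time algorithm finds an allocation that is Prop1, PO, and a $\rho$-approximation to MNW, where
\[
\rho=\min\Big\{1.38,\ \exp\Big(\frac{(n+2)^2}{8k(k-n)}\Big)\Big\}
\]
and the second term is read as $\infty$ when $k=n$. Unless $\mathsf P=\NP$, the constant $8$ cannot be replaced by a larger one, even if Prop1 and PO are dropped.
\end{theorem}

The last sentence follows from Theorem~\ref{thm:hard} with $\eps$ small and $r$ large. For the algorithm, we may assume that $n\ge2$ and that at least $k$ goods are valued by someone, since otherwise one allocation is best for everybody. We start from an approximate fractional MNW solution.

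\begin{lemma}\label{lem:frac}
Given a rational $\eps\in(0,\frac12]$, we can compute in polynomial time rational $\beta>0$ and $z^0\in Q(\beta)$ such that the $k$-th largest weight is $1$, and $b_i(z^0)\ge U-\eps$ for all $i$, where $U=c(z^0)/n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:frac} with $\eps=1/(1000\cdot3^{n+1}k^2V)$. The face $Q$ consists of the points of $P$ that equal $1$ on goods of weight above $1$ and equal $0$ on goods of weight below $1$. So every fractional good has weight exactly $1$, and $U\ge k/n\ge1$. Also $\beta_i\ge1/(2kV)$, because $b_i(z^0)\ge1/2$. Define
\[
u_i(z)=U+b_i(z)-b_i(z^0).
\]
Then $u_i(z^0)=U$ and $u_i\le b_i+\eps$, and $\sum_iu_i=nU$ on $Q$.

\smallskip\noindent\emph{The rounding.} We keep a point $z\in Q$ and a set $A$ of active agents, initially $z^0$ and $[n]$. Each active agent has $u_i(z)=U$. When agent $i$ leaves $A$, she is assigned an interval $I_i=[U-L_i,U+G_i]$ that contains $u_i(Q_z)$ and satisfies
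\begin{equation}\label{eq:LG}
L_i<1,\qquad L_i+G_i/2\le1.
\end{equation}
Let $\ell_i$ be the affine function that agrees with $\ln$ at the endpoints of $I_i$, taken to be constant if $I_i$ is a point. By concavity, $\ell_i\le\ln$ on $I_i$.

Each round begins by replacing $z$ with a vertex of $\{z'\in Q_z:u_i(z')=U\text{ for all }i\in A\}$ that maximizes $\sum_{i\notin A}\ell_i(u_i(z'))$. Let $F=F(z)$. Apart from bounds on single coordinates there are only $|A|+1$ constraints, so $|F|\le|A|+1$. If $A=\emptyset$, then $z$ is integral, since its coordinates sum to $k$, and we output $\x=z$. Otherwise we consider the integer $t=\sum_{j\in F}(1-z_j)$.
\begin{itemize}
\item[(a)] Suppose $t\ge2$. For $i\in A$ let $L_i=\sum_{j\in F}z_jb_{ij}$ and $G_i=\sum_{j\in F}(1-z_j)b_{ij}$. Remove one agent with $L_i+G_i\le1$ if there is one. Otherwise remove one with $L_i+G_i/2\le1$. Such an agent exists because
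\[
\sum_{i\in A}(L_i+G_i/2)\le(|F|-t)+t/2\le|A|.
\]
She has $L_i<1$, since $L_i=1$ would force $G_i=0$ and hence $L_i=0$.
\item[(b)] Suppose $t\le1$. Remove all active agents, with $I_i=u_i(Q_z)$. If $t=0$, then $I_i=\{U\}$. If $t=1$, each vertex of $Q_z$ omits exactly one good of $F$, so $L_i+G_i\le\max_{j\in F}b_{ij}\le1$. Since $z$ lies in the relative interior of $Q_z$, $G_i=0$ forces $L_i=0$. So again $L_i<1$.
\end{itemize}
There are at most $n+1$ rounds. To keep the objectives rational, we compute their coefficients precisely enough that the total loss over all rounds is at most $\eps$. The output lies in $Q$, so it is PO.

\smallskip\noindent\emph{Prop1.} Fix $i$ and let $\mu=\min_{j\in\x}b_{ij}$. We have $\mu\le1$, because $\x$ contains a good of weight $1$. We claim that
\begin{equation}\label{eq:floor}
u_i(\x)\ge U-1+\mu.
\end{equation}
Consider $z$ and $F$ at the moment when $i$ leaves $A$. In case (a), $\x$ contains at least one good of $F$, so $u_i(\x)\ge U-L_i+\mu$. In case (b) with $t=0$, we have $u_i(\x)=U$. In case (b) with $t=1$, let $j$ be the good of $F$ that $\x$ omits. Then $\sum_{j'\in F-j}(1-z_{j'})=z_j$, and so
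\[
u_i(\x)-U=\sum_{j'\in F-j}(1-z_{j'})b_{ij'}-z_jb_{ij}\ge z_j(\mu-1)\ge\mu-1.
\]
This proves \eqref{eq:floor}. Next, for all $w\in[\mu,1]$,
\begin{equation}\label{eq:convex}
\sum_{j\in\x}\max\{w,b_{ij}\}\le n\big(b_i(\x)+w-\mu\big)+n\eps.
\end{equation}
The left side is convex in $w$ and the right side is affine, so it suffices to check the endpoints. At $w=\mu$ the left side is $b_i(\x)$. At $w=1$ it is at most $c(\x)=nU$, and \eqref{eq:floor} applies.

Now let $w$ be the largest of $\mu$ and the values $b_{ij}$ with $j\notin\x$. Then $w\le1$, and at most one swap gives an allocation $\x'$ with $b_i(\x')=b_i(\x)+w-\mu$. By \eqref{eq:top} and \eqref{eq:convex}, $n\prop_i\le nv_i(\x')+n\eps/\beta_i<nv_i(\x')+1$. Integrality gives $v_i(\x')\ge\prop_i$.

\smallskip\noindent\emph{Nash welfare.} Each agent enters the objective with value $\ell_i(U)$, and the current point is always feasible for the next linear program. Hence
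\begin{equation}\label{eq:chords}
\sum_i\ln u_i(\x)\ge\sum_i\ell_i(u_i(\x))\ge n\ln U-\sum_i\Delta_i-\eps,\qquad\text{where }\Delta_i=\ln U-\ell_i(U).
\end{equation}
We bound the losses $\Delta_i$ in two ways.

First, let $a=1-L_i\in(0,1]$. By \eqref{eq:LG} and $U\ge1$, the interval $I_i/U$ lies in $[a,1+2a]$. Enlarging an interval lowers the chord of $\ln$, so
\[
\Delta_i\le\frac{\psi(a)}{1+a},\qquad\text{where }\psi(a)=-2a\ln a-(1-a)\ln(1+2a).
\]
The function $\psi$ is concave, since $\psi''(a)=-(2+4a^2)/(a(1+2a)^2)$. We have $\psi(2/9)=0.3824\ldots$ and $\psi'(2/9)=0.2989\ldots$, so the tangent at $2/9$ gives $\psi(a)\le0.317+0.3a$. Thus $\Delta_i\le0.317$.

Second, suppose $k>n$ and let $R_i=L_i+G_i$. Let $X$ be the random variable with values in $\{-L_i,G_i\}$ and mean zero. Then $\Delta_i=\mathbb E[X/U-\ln(1+X/U)]$ and $\mathbb EX^2=L_iG_i\le R_i^2/4$. Since $X>-1$, inequality \eqref{eq:log} gives $\Delta_i\le R_i^2/(8U(U-1))$.

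Let $\gamma_i=\max\{0,R_i-1\}$. We claim that $\sum_i\gamma_i\le1$. A positive $\gamma_i$ arises only in case (a), where $R_i=b_i(F)$. In the first round in which this happens, every active agent has $b_i(F)>1$, and $\sum_{i\in A}(b_i(F)-1)\le|F|-|A|\le1$. The set $F$ only shrinks afterwards, so the claim follows. Therefore $\sum_iR_i^2\le\sum_i(1+\gamma_i)^2\le n+3$. With $U\ge k/n$, we obtain
\[
\frac1n\sum_i\Delta_i\le\Lambda:=\min\Big\{0.317,\ \frac{n(n+3)}{8k(k-n)}\Big\}.
\]

It remains to pass from $u_i$ to $b_i$. By AM--GM, $\prod_{h\ne i}u_h(\x)\le(nU/(n-1))^{n-1}\le eU^{n-1}$. So \eqref{eq:chords} gives $u_i(\x)\ge e^{-n-1}$, and hence $b_i(\x)\ge(1-\frac{1}{1000k^2})u_i(\x)$. The geometric mean of the $b_i(\x)$ is therefore at least $U\exp(-\Lambda-\frac{1}{500k^2})\ge U/\rho$. For any allocation $\y$, the geometric mean of the $b_i(\y)$ is at most $c(\y)/n\le U$. The multipliers $\beta_i$ cancel in the ratio, so $\rho\cdot\NW(\x)\ge\NW(\y)$.
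\end{proof}

\paragraph{RRS and a constant factor.}
By Theorem~\ref{thm:rrshard}, RRS cannot be added to Theorem~\ref{thm:main} unless $\mathsf P=\NP$. It can, however, take the place of PO.

\begin{theorem}\label{thm:rrs}
In $\public$ with $k\ge n$, any allocation $\x$ can be converted in polynomial time into an RRS allocation of Nash welfare at least $\NW(\x)/4$. Hence an RRS allocation that is a $5.52$-approximation to MNW can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $d=\lfloor k/n\rfloor\ge1$. For a set $T$ of goods, put $H=\{i:v_i(T)\ge\rrs_i\}$ and $f_i(T)=\max\{v_i(T),\rrs_i\}$. Start with $T=\x$. While $|T|+d(n-|H|)>k$, delete from $T$ a good $j$ that minimizes $\sum_{i\in H}v_{ij}/v_i(T)$, and update $H$. At the end, add the $d$ best goods of each agent outside $H$, and pad to $k$ goods. Each agent receives at least $f_i(T)\ge\rrs_i$.

Before each deletion we have $|T|>k-dn+d|H|$. So there are at most $dn$ deletions, and the deleted good satisfies $\sum_{i\in H}a_i\le|H|/|T|\le1/d$, where $a_i=v_{ij}/v_i(T)$. The deletion leaves $f_i$ unchanged for $i\notin H$. For $i\in H$ it multiplies $f_i$ by at least $\max\{1-a_i,a_i\}\ge4^{-a_i}$, because $\rrs_i\ge v_{ij}$. Thus $\prod_if_i(T)$ falls by a factor of at most $4^{1/d}$ per deletion, and at most $4^n$ in total. For the second statement, start from the allocation of Theorem~\ref{thm:main}.
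\end{proof}

For $k\ge n$, every RRS allocation is Prop1 and $\frac{n}{2n-1}$-Prop~\cite{GKM}. So for additive valuations, this allocation has all the fairness properties of the earlier $O(n)$-approximation.

\section{Discussion}
The two main qualitative properties of MNW, Prop1 and PO, can be obtained in polynomial time under any matroid constraint. Under a cardinality constraint with $k\ge n$, they can be obtained together with an approximation to MNW whose error is asymptotically the least possible. We also determined the worst-case RRS and Prop guarantees of MNW for every number of agents.

We have not determined the best approximation factor for a fixed ratio $k/n$. At $k=n$ it lies between the constant of Corollary~\ref{cor:apx} and $1.38$. Our algorithms use the ellipsoid method, and it would be useful to have combinatorial ones. Submodular valuations and goods with unequal costs are two further directions.

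\begin{thebibliography}{99}\small
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
\bibitem{Ban} N. Bansal. On a generalization of iterated and randomized rounding. \emph{STOC}, 2019.
\bibitem{BKNS} S. Barman, A. Krishna, Y. Narahari and S. Sadhukhan. Nash welfare guarantees for fair and efficient coverage. \emph{WINE}, 2022.
\bibitem{BK} S. Barman and S. K. Krishnamurthy. On the proximity of markets with integral equilibria. \emph{AAAI}, 2019.
\bibitem{BKV} S. Barman, S. K. Krishnamurthy and R. Vaish. Finding fair and efficient allocations. \emph{EC}, 2018.
\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1981.
\bibitem{CDG} R. Cole, N. Devanur, V. Gkatzelis, K. Jain, T. Mai, V. Vazirani and S. Yazdanbod. Convex program duality, Fisher markets, and Nash social welfare. \emph{EC}, 2017.
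\bibitem{CG} R. Cole and V. Gkatzelis. Approximating the Nash social welfare with indivisible items. \emph{STOC}, 2015.
\bibitem{CFS} V. Conitzer, R. Freeman and N. Shah. Fair public decision making. \emph{EC}, 2017.
\bibitem{Dong} C. Dong. Jointly satisfying Pareto optimality and justified representation is NP-hard in approval-based multiwinner voting. arXiv:2609.08357, 2026.
\bibitem{DMMS} S. Dudycz, P. Manurangsi, J. Marcinkowski and K. Sornat. Tight approximation for proportional approval voting. \emph{IJCAI}, 2020.
\bibitem{FMS} B. Fain, K. Munagala and N. Shah. Fair allocation of indivisible public goods. \emph{EC}, 2018.
\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
\bibitem{GKM} J. Garg, P. Kulkarni and A. Murhekar. On fair and efficient allocations of indivisible public goods. \emph{FSTTCS}, 2021. arXiv:2107.09871.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
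\bibitem{JLT} J. Jin, X. Liu and B. Tao. Limitations of best-of-both-worlds solutions in approval-based multiwinner elections. arXiv:2608.01830, 2026.
\bibitem{KLS} T. Kir\'aly, L. C. Lau and M. Singh. Degree bounded matroids and submodular flows. \emph{Combinatorica} 32, 2012.
\bibitem{KP} C. Kroer and D. Peters. Computing Lindahl equilibrium for public goods with and without funding caps. arXiv:2503.16414, 2025.
\bibitem{MG} P. McGlaughlin and J. Garg. Improving Nash social welfare approximations. \emph{J. Artif. Intell. Res.} 68, 2020.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{Sch86} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Vis} V. Viswanathan. A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under additive valuations. arXiv:2607.13340, 2026.
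\end{thebibliography}

\appendix
\section{Missing Proofs from Section~\ref{sec:alg}}\label{app}
Both starting points come from convex programs whose solutions may be irrational. Call a real vector \emph{approximable} if it can be computed to within any $\eta>0$ in time polynomial in the input size and $\log(1/\eta)$. We use the ellipsoid method in the following form~\cite{GLS}. If a convex function on a rational polytope has approximable values and a Lipschitz constant of polynomial bit length, then a point whose value is within $\eta$ of the minimum can be found in such time. The polytope may be given by a separation oracle.

Simply rounding the multipliers could break ties between goods and shrink the face $Q$. The next lemma avoids this.

\begin{lemma}\label{lem:snap}
If $\beta^*>0$ is approximable and $0<\eta<\min_i\beta_i^*$, then a rational $\beta$ with $\|\beta-\beta^*\|_\infty\le\eta$ and $Q(\beta^*)\subseteq Q(\beta)$ can be computed in time polynomial in the input size and $\log(1/\eta)$.
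\end{lemma}
\begin{proof}
We use Hoffman's bound in the form of~\cite[Theorem~10.5]{Sch86}. Consider a feasible system of linear inequalities in $n$ variables with integer coefficients in $[-V,V]$. A point that violates each inequality by at most $\zeta$ lies within $\ell_\infty$-distance $K\zeta$ of a solution, where $K=n\cdot n!\,V^n$.

Compute a rational $\tilde\beta$ within $\eta'=\eta/(1+KnV)$ of $\beta^*$. For each ordered pair of goods with $c_j(\tilde\beta)\ge c_{j'}(\tilde\beta)-nV\eta'$, impose the inequality $c_j(\beta)\ge c_{j'}(\beta)$. This includes every pair with $c_j(\beta^*)\ge c_{j'}(\beta^*)$. The system is feasible, since $0$ solves it, and $\tilde\beta$ violates each inequality by at most $nV\eta'$. So linear programming finds a solution $\beta$ within $KnV\eta'$ of $\tilde\beta$. By (M1), $Q(\beta^*)\subseteq Q(\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:capped}]
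Write $\beta_i=e^{\xi_i}$. Let $h(c)=c$ for $c\le1$ and $h(c)=1+\ln c$ for $c>1$. The function $s\mapsto h(e^s)$ is convex and increasing, and $\ln c_j$ is convex in $\xi$ unless $c_j$ is identically zero. So $h(c_j)$ is a convex, continuously differentiable function of $\xi$. Its partial derivative in $\xi_i$ is $p_{ij}$.

Let $R=\lceil\ln(2kV)\rceil$ and $\sigma=\eps/(2R+2)$. For a budget $U\in[\frac12,k+1]$, let $\xi(U)$ be the unique minimizer over $[-R,1]^n$ of
\[
\max_{\x\text{ an allocation}}\ \sum_{j\in\x}h(c_j)\ -\ U\sum_i\xi_i\ +\ \frac\sigma2\|\xi\|_2^2 .
\]
The greedy algorithm evaluates this objective to any precision. The objective is $\sigma$-strongly convex, so $\xi(U)$ is approximable for rational $U$, and $\|\xi(U)-\xi(U')\|_2\le\sqrt n\,|U-U'|/\sigma$.

\smallskip\noindent\emph{Optimality conditions.} Since $h$ is strictly increasing, (M1) shows that the maximizing allocations are exactly those in $Q(\beta)$. So the subdifferential of the first term is $\{(p_i(z))_i:z\in Q(\beta)\}$. At $\xi=\xi(U)$ there is therefore a point $z^*\in Q(\beta)$ such that
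\[
p_i(z^*)-U+\sigma\xi_i\quad\text{is}\quad
\begin{cases}\ge0&\text{if }\xi_i=-R,\\ =0&\text{if }-R<\xi_i<1,\\ \le0&\text{if }\xi_i=1.\end{cases}
\]
The first case cannot occur, because there $p_i(z^*)\le e^{-R}kV\le\frac12\le U$. Thus $p_i(z^*)\le U+\sigma R$ for all $i$, and $M=\sum_ip_i(z^*)\le n(U+\sigma R)$. Every agent with $\xi_i<1$ has
\begin{equation}\label{eq:kkt}
p_i(z^*)\ge U-\sigma\ge M/n-\eps/2.
\end{equation}
If a demanding agent has $\xi_i=1$, then each good she values has $c_j\ge e$ and so $\omega(c_j)=1$. In that case $\Omega\ge n+1$.

\smallskip\noindent\emph{Choosing the budget.} At $U=\frac12$ we have $\Omega\le M\le\frac58n<n-\eps$. At $U=k+1$, inequality \eqref{eq:kkt} is impossible because $p_i(z^*)\le k$. So all $\xi_i$ equal $1$, and $\Omega\ge n+1$.

The function $s\mapsto\omega(e^s)$ is $n$-Lipschitz, so $\Omega$ is $kn$-Lipschitz in $\xi$ for the $\ell_\infty$ norm. It can also be evaluated to any precision by the greedy algorithm. As a function of $U$, it is therefore approximable and has Lipschitz constant at most $kn^{3/2}/\sigma$. Bisection now finds, in polynomial time, a rational $U$ with $|\Omega-(n-\eps/2)|\le\eps/4$. For this $U$, every demanding agent has $\xi_i<1$ and satisfies \eqref{eq:kkt}.

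\smallskip\noindent\emph{Making the solution rational.} We have $e^{\xi_i}\ge1/(2ekV)>1/(6kV)$. The quantities $\Omega$, $M$ and $p_i(z^*)$, with $z^*$ fixed, are all $kn$-Lipschitz in $\xi$. Apply Lemma~\ref{lem:snap} to $\beta^*=e^{\xi(U)}$ with $\eta=\eps/(100nk^2V)$. The new multipliers are at least $1/(6kV)$, and each of these quantities changes by at most $\eps/4$. So $n-\eps\le\Omega\le n$, and $z^*$ is a point of the new face $Q(\beta)$ with $p_i(z^*)\ge M/n-\eps$ for all demanding $i$. These conditions on $z^*$ are rational linear constraints, so by (M3) we can find a rational point $z^0$ that satisfies them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Let $z^*$ maximize $\sum_i\ln v_i(z)$ over $P$, and put $\beta^*_i=1/v_i(z^*)$. First-order optimality gives $\sum_i\beta_i^*v_i(z)\le n$ for all $z\in P$, with equality at $z^*$. So $z^*\in Q(\beta^*)$. Taking $z$ to be an allocation containing a good that $i$ values shows that $v_i(z^*)\ge1/n$. We may thus restrict the program to $v_i(z)\ge1/(2n)$, where the objective is Lipschitz. It is $(kV)^{-2}$-strongly concave as a function of the utility vector, so that vector and $\beta^*$ are approximable.

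Apply Lemma~\ref{lem:snap} with $\eta=\eps/(4k^2V^2)$. We get a rational $\beta$ with $z^*\in Q(\beta)$, $\beta_i\ge1/(2kV)$ and $|b_i(z^*)-1|\le kV\eta$. At least $k$ goods are valued by someone, so the $k$-th largest weight is at least $1/(2kV)$. Divide $\beta$ by this weight. The numbers $b_i(z^*)$ now differ from each other by at most $4k^2V^2\eta=\eps$. Their average is the rational number $U=\max_{z\in P}c(z)/n$. So the linear system $z\in Q(\beta)$, $b_i(z)\ge U-\eps$ for all $i$, is feasible, and we compute a rational solution $z^0$.
\end{proof}

\end{document}
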